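\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{{\mathbb R}}
\newcommand\G{\mathcal G}
\newcommand\X{\mathcal X}
\newcommand\A{\mathcal A}
\newcommand\Ss{\mathcal S}
\newcommand\Tt{\mathcal T}
\newcommand\Ff{\mathcal F}
\newcommand\EE{\mathcal E}
\newcommand\vv{\textsc{v}}
\newcommand\ww{\textsc{w}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The topologies that guarantee\\ the existence of NLS ground states on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the noncompact graphs on which the subcritical NLS energy has a ground state for every choice of the edge lengths, the mass and the power $p\in(2,6)$. There are exactly thirteen. For a fixed power the corresponding list is always finite. It consists of these thirteen graphs when $p$ is close to $2$, and we identify its limit as $p\to6$. The proof rests on a general fact, left open by Adami, Serra and Tilli: except on the real line, a ground state decreases along every half-line. We also solve their $4$-fork problem, whose answer depends on $p$.
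\end{abstract}

\noindent{\small Keywords: Minimization, metric graphs, edge contraction, rearrangement, nonlinear Schr\"odinger equation.}

\section{Introduction}

Let $\G$ be a connected metric graph with finitely many edges, at least one of which is a half-line, and let $p\in(2,6)$. A \emph{ground state of mass $\mu$} is a minimizer of
\[
E(u,\G)=\frac12\int_\G|u'|^2\,dx-\frac1p\int_\G|u|^p\,dx
\]
on $H^1_\mu(\G)=\{u\in H^1(\G):\|u\|_2^2=\mu\}$. The infimum is denoted by $\EE_\G(\mu)$. Ground states can be taken positive, and they solve
\begin{equation}\label{EL}
u''=\lambda u-u^{p-1}
\end{equation}
for some $\lambda>0$, with Kirchhoff conditions at the vertices.

Adami, Serra and Tilli \cite{ast1,ast2} found that the topology of $\G$ can affect existence in three ways. It may exclude ground states whatever the edge lengths. Apart from explicit exceptions, this happens under their assumption (H): every edge lies on a cycle once the points at infinity are identified. It may guarantee ground states for all lengths and masses, as they showed for several graphs by cutting and rearranging a soliton. Or it may leave the answer to the metric. The second class was known only through examples, and the purpose of this paper is to determine it.

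By a \emph{topology} we mean a graph as above with its lengths forgotten and its vertices of degree two suppressed (the line keeps one vertex). A \emph{tip} is a vertex of degree one, a \emph{pendant} is a bounded edge ending in a tip, and a \emph{loop} is an edge whose endpoints coincide. Let $\A_p$ be the set of topologies that have a ground state for all lengths and all masses. Let $\Ss$ be the following set of thirteen topologies.
\begin{itemize}
\item Six have two half-lines. They are the line with one of the following attached at a single point: nothing; one pendant; two pendants; a loop; an edge ending in two pendants; an edge ending in a loop (the \emph{signpost}).
\item Seven have one half-line. They are the four trees with at most three tips, and the three graphs with at most one tip whose only cycle is a loop.
\end{itemize}
Finally, let $\Tt$ be the infinite set of topologies with one half-line that are trees or whose only cycle is a loop. Our main result, Theorem~\ref{main}, states that every $\A_p$ is \emph{finite}, that $\A_p=\Ss$ for $p$ close to $2$, and that
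\[
\bigcap_{2<p<6}\A_p=\Ss,\qquad \bigcup_{2<p<6}\A_p=\Ss\cup\Tt .
\]
In particular the surgery of \cite{ast2} is exhaustive: if a topology guarantees existence for all powers, this can be proved by rearranging a soliton. For graphs with two or more half-lines the classification is complete for each single $p$. For an intermediate power, such as $p=4$, we do not determine the finite set $\A_p\cap\Tt$ exactly.

Two questions raised in \cite{ast2} have to be answered along the way. The first, posed after Theorem~2.9 there, is whether a ground state must decrease along a half-line that shares its origin with no other half-line. Theorem~\ref{decr} shows that it must. Hence ground states cannot escape to infinity when the lengths vary, and $\A_p$ is closed under the contraction of edges. This reduces the classification to a short list of forbidden graphs.

The second concerns the \emph{$n$-fork}, made of one half-line and $n$ pendants with a common vertex. Forks with $n\le3$ always have ground states, forks with many pendants need not, and \cite[Remark~5.3]{ast2} asks about $n=4$. Let $n_*(p)$ be the least $n$ for which the $n$-fork is not in $\A_p$. Theorem~\ref{forks} gives $n_*(p)=4$ for $p$ near $2$, $n_*(4)\ge6$, and the exponential rate at which $n_*(p)$ diverges as $p\to6$. The bound for $p=4$ also corrects the assertion, made without proof in that remark, that five pendants suffice for nonexistence.

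\medskip

We refer to \cite{knp} for a survey of the subject. The role of topology for $p=6$ is studied in \cite{ast3}, and topological and metric conditions for action ground states are given in \cite{ddgst}. For $p=4$ and large mass, Berkolaiko, Marzuola and Pelinovsky \cite{bmp} compare edge-localized states through Dirichlet-to-Neumann maps; our treatment of long edges is a variational form of that idea. Bound states on graphs with one branching vertex are analyzed in \cite{kmpx,act}, and action ground states on forks with many pendants in \cite{mass}. Perturbation from $p=6$ is used on graphs in \cite{dov}, and the logarithmic limit $p\to2$ is studied on $\R^N$ in \cite{wz}.

\section{Ground states along a half-line}

We write
\[
T(u)=\int|u'|^2,\quad V(u)=\int|u|^p,\quad Q(u)=\int|u'|^2+|u|^2,\quad S=\frac Q2-\frac Vp,
\]
and indicate the domain only when needed. Set
\[
h(t)=t-t^{p-1},\qquad g(t)=t^2-\tfrac2pt^p,\qquad b=(p/2)^{1/(p-2)},
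\]
so that $g'=2h$ and $g(b)=0$, and let $\rho=\sqrt g$ on $[0,b]$. The soliton with $\lambda=1$ is $\phi(x)=b\sech^{2/(p-2)}\bigl(\frac{p-2}2x\bigr)$, and it satisfies $|\phi'|=\rho(\phi)$. Its mass is denoted by $\mu_0=\mu_0(p)$. With $\beta=\frac{p-2}{6-p}$, the level $\EE_\R(\mu)$ is a multiple of $\mu^{2\beta+1}$, and
\begin{equation}\label{level}
\EE_\R'(\mu_0)=-\frac12,\qquad \EE_\R(\mu_0)=-\frac{6-p}{2(p+2)}\,\mu_0 .
\end{equation}
The soliton minimizes $Q/V^{2/p}$ on $\R$. Its restriction to $\R^+$ is, up to a factor, the only minimizer of this quotient on $\R^+$.

A change of mass is equivalent to a dilation of the graph. So one mass is enough to decide membership in $\A_p$, and \emph{the mass is $\mu_0$ unless otherwise stated}.

We use the following results from \cite[Theorem~2.5, Proposition~3.1]{ast1} and \cite[Sections~2 and~3]{ast2}.
\begin{itemize}
\item[(A)] One has $\EE_\G(\mu)\le\EE_\R(\mu)$. A ground state exists if and only if $E(u,\G)\le\EE_\R(\mu)$ for some $u\in H^1_\mu(\G)$.
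\item[(B)] If there is no ground state, every minimizing sequence tends to zero locally uniformly.
\item[(C)] For a ground state $u$ of mass $\mu_0$, the numbers $\lambda$, $T(u)$ and $\max u$ lie in $[C^{-1},C]$, where $C$ depends only on $p$.
\item[(D)] The decreasing rearrangement does not increase $T$, and preserves it only if almost every value is taken once. If almost every value of $u\ge0$ is taken at least twice, the symmetric rearrangement on $\R$ does not increase $T$, and preserves it only if almost every value is taken exactly twice. By (A), then, \emph{a ground state cannot take almost all its values at least twice and an interval of values at least three times}.
\item[(E)] A graph satisfying (H) has no ground state, unless it is the line or a tower of bubbles. The latter is a chain of circles, joined at antipodal points, attached to one point of the line.
\end{itemize}

Three consequences will be useful. First, since $E+\mu/2=S$ on $H^1_\mu$ and $\max_\tau S(\tau\psi)$ is an increasing function of $Q(\psi)/V(\psi)^{2/p}$, (A) gives, for $0\ne\psi\in H^1(\G)$,
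\begin{equation}\label{quot}
\frac{Q(\psi)}{V(\psi)^{2/p}}\le\frac{Q(\phi)}{V(\phi)^{2/p}}
\quad\Longrightarrow\quad \G\text{ has a ground state.}
\end{equation}
Second, a ground state $u$ of any mass $\mu$ satisfies (compare \cite{dst})
\begin{equation}\label{action}
V(u)\le\lambda^{\frac p{p-2}-\frac12}\,V(\phi).
\end{equation}
Indeed, after scaling to $\lambda=1$, take $\tau$ with $\|\tau\phi\|_2^2=\mu$. Then $S(u)\le S(\tau\phi)\le S(\phi)$ by (A), and $S=(\frac12-\frac1p)V$ on solutions. Third, if $u$ has mass $\mu_0$ and $B=\max u$, then
\begin{equation}\label{apriori}
\frac{p(6-p)}{2(p+2)}\le\lambda<B^{p-2},\qquad B^4\le4\mu_0T(u),\qquad T(u)<\frac2pV(u).
\end{equation}
These follow from $\lambda\mu_0=V-T=-pE+(\frac p2-1)T$ and \eqref{level}, from $\|u\|_\infty^2\le2\|u\|_2\|u'\|_2$, and from $E<0$.

The next lemma is the key to this section. On a compact graph, solutions may have arbitrarily small action, as constants on short graphs do. This cannot happen once they reach the height of the soliton. The differential inequality in the proof is of the kind used by Payne and Rayner \cite{pr} for membranes.

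\begin{lemma}\label{tall}
Let $\X$ be a connected metric graph, compact or not, with a finite positive number of edges. Let $u\in H^1(\X)$ be a positive solution of $u''=h(u)$ with Kirchhoff conditions. If $\max u\ge b$, then
\[
V(u)\ge\tfrac12V(\phi),
\]
with equality only if $\X=\R^+$ and $u=\phi$.
\end{lemma}

\begin{proof}
By the minimality of $\phi$ on $\R^+$,
\begin{equation}\label{nehari}
0\ne f\in H^1(\R^+),\quad Q(f)\le V(f)\quad\Longrightarrow\quad V(f)\ge\tfrac12V(\phi).
\end{equation}
If $\X$ is noncompact, apply this to the decreasing rearrangement $u^*$. In case of equality $u^*=\phi$ and $T(u^*)=T(u)$. Then $u$ is constant on no edge and takes almost every value once. This excludes vertices of degree three or more, as well as the line, so $\X=\R^+$ and $u=\phi$.

Now let $\X$ be compact, and set $B=\max u$ and
\[
F(t)=\int_{\{u<t\}}h(u)\,dx .
\]
The function $F$ is continuous, because $\{u=t\}$ is negligible for $t\neq1$ and $h(1)=0$. It vanishes near $0$. Since $\int_\X h(u)=0$, we have $F(B)=0$ and $\min u<1$. As $u'^2-g(u)$ is constant on each edge, $u$ has finitely many critical values. Away from these and from the values at the vertices,
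\[
F(t)=\sum_{u(x)=t}|u'(x)|,\qquad F'(t)=h(t)\sum_{u(x)=t}\frac1{|u'(x)|}.
\]
For $1<t<B$ the product of the two sums is at least $1$, and $h(t)<0$. Hence $(F^2-g)'\le0$ there, and
\[
F(1)^2-g(1)\ge-g(B)\ge0 .
\]
So there is $t_0\in(\min u,1]$ with $F(t_0)=\rho(t_0)$ and $F<\rho$ on $(0,t_0)$.

Let $f\in H^1(\R^+)$ be the decreasing rearrangement of $u$ on $\{u\ge t_0\}$, followed by the restriction of $\phi$ to the tail $I=\{x>0:\phi(x)<t_0\}$. Testing the equation with $(u-t_0)^+$, and integrating by parts on $I$, we get
\[
(Q-V)(u,\{u\ge t_0\})=-t_0F(t_0),\qquad (Q-V)(\phi,I)=t_0\rho(t_0).
\]
Therefore $Q(f)\le V(f)$. The function $k(t)=t^p/h(t)$ increases on $[0,1)$ from $k(0)=0$, and the integral of $h(\phi)$ over $\{x>0:\phi<t\}$ equals $\rho(t)$. By the layer-cake formula,
\[
\int_{\{u<t_0\}}u^p=\int_0^{t_0}k'(t)\bigl(F(t_0)-F(t)\bigr)dt
>\int_0^{t_0}k'(t)\bigl(\rho(t_0)-\rho(t)\bigr)dt=\int_I\phi^p .
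\]
Thus $V(u)>V(f)$, and \eqref{nehari} concludes the proof.
\end{proof}

\begin{theorem}\label{decr}
Assume that $\G$ is isometric neither to $\R$ nor to $\R^+$, and let $u$ be a ground state of any mass. Then $u'<0$ along every half-line, origin included. In particular $u$ attains its maximum only on the compact core, the graph left after removing the open half-lines.
\end{theorem}

\begin{proof}
Scale so that $\lambda=1$. On a half-line, $u(x)=\phi(x+y)$ for some $y$. If $y\le0$, remove the part $x>-y$, which carries exactly half a soliton. On the remaining graph $\X$, the function $u$ still satisfies the Kirchhoff conditions, and it equals $b$ at the cut. By \eqref{action}, $V(u,\X)\le\frac12V(\phi)$. By Lemma~\ref{tall}, $\X$ is a half-line starting at the cut, so $\G=\R$.
\end{proof}

We deduce that existence survives when edges shrink to points. In \cite[Theorem~4.3]{ast2} this is proved for a shrinking subgraph attached at a single point; here the edges are arbitrary. Note that contracting a loop or a pendant deletes it.

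\begin{theorem}[Contraction]\label{contr}
Let $\G_n$ be metric graphs with the same topology, whose bounded edges have lengths converging in $[0,\infty)$. Let $\G$ be the limit graph, with the edges of length zero contracted. If every $\G_n$ has a ground state, so does $\G$. Consequently, $\A_p$ is closed under the contraction of bounded edges.
\end{theorem}

\begin{proof}
We may assume that $\G_n$ is neither $\R$ nor $\R^+$. A function on $\G$ can be moved to $\G_n$ by stretching it on the surviving edges and extending it by constants on the others. Hence $\limsup\EE_{\G_n}(\mu_0)\le\EE_\G(\mu_0)$.

Conversely, move a ground state $u_n$ of $\G_n$ to $\G$ by stretching the surviving edges and discarding the others. By (C), the discarded mass and $L^p$ norm tend to zero, and the values at vertices that get identified differ by $o(1)$. A piecewise affine correction, of norm $o(1)$ in $H^1$, restores continuity. After normalization we obtain $v_n\in H^1_{\mu_0}(\G)$ with $E(v_n,\G)\le\EE_{\G_n}(\mu_0)+o(1)$, so $\{v_n\}$ is minimizing. By Theorem~\ref{decr} and (C), it does not tend to zero uniformly on the compact core. Now apply (B).
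\end{proof}

\section{Existence results}

The graphs in $\Ss$ are covered by the surgery of \cite[Section~3]{ast2}, where most of them appear. We recall it in a form that treats all thirteen at once.

\begin{proposition}\label{surgery}
Let $\G$ have its topology in $\Ss$, and let $f\in H^1(\R)$ be even and nonincreasing on $\R^+$. Then there is $u\in H^1(\G)$, equimeasurable with $f$, such that $T(u)\le T(f)$. In particular $\Ss\subset\A_p$ for every $p$.
\end{proposition}

\begin{proof}
Consider a signpost whose loop has length $r\ge0$ and whose stem has length $d\ge0$, and let $x_0=(r+d)/2$. Place $f|_{[-r/2,r/2]}$ on the loop, $f((r+x)/2)$ on the stem $[0,d]$, and $f(x_0+x)$ on both half-lines. On the stem, two equal pieces of $f$ have been merged into one, which divides their kinetic energy by four.

Two further operations are allowed. The loop may be opened at any point, with no change to the function. One half-line may be truncated at length $s\ge0$, provided the function on the other is replaced by $f(x_0+(x+s)/2)$ for $x\ge s$. Every metric graph with topology in $\Ss$ arises in this way, for suitable nonnegative values of the parameters. The last assertion follows from (A) with $f=\phi$.
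\end{proof}

Near the critical power, many more topologies guarantee existence.

\begin{theorem}\label{near6}
Every $\Gamma\in\Tt$ belongs to $\A_p$ for all $p$ sufficiently close to $6$.
\end{theorem}

\begin{proof}
Otherwise there are $p_j\to6$ and graphs $\G_j$ with topology $\Gamma$ and no ground state. We may assume that all lengths converge in $[0,\infty]$. Call an edge \emph{short} if its length tends to zero. By \eqref{level}, $\EE_\R(\mu_0)\to0$, while $\mu_0(p_j)\to\mu_0(6)$. So (A) gives a contradiction if we find functions on $\G_j$ with mass $\mu_0+o(1)$ and energy at most $-c<0$.

Every edge $e$ other than the loop separates from infinity a compact subgraph, possibly a point, which we say lies beyond $e$.

\emph{Case 1: some such $e$ is not short, and all edges beyond it are short.} For $p=6$ the soliton has zero energy, so $\sqrt2\,\phi|_{\R^+}$ has mass $\mu_0(6)$ and negative energy. By truncation and the scaling $\psi\mapsto\sqrt s\,\psi(s\,\cdot)$, there is $\psi\in H^1(\R^+)$ with the same two properties and with support in an arbitrarily small interval $[0,\ell]$. Place $\psi$ on $e$, starting from the end away from infinity. Extend it by $\psi(0)$ beyond $e$ and by zero elsewhere. These are the required functions.

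If Case~1 does not occur, then $\Gamma$ has a loop that is not short, and every other edge off the path $P$ from the loop to infinity is short. Let $r_j$ be the length of the loop.

\emph{Case 2: $r_j$ has a finite limit.} Apply the construction of Proposition~\ref{surgery}, with $f=\phi$ and $d=s=0$, to the union of the loop and $P$. The energy drops below $\EE_\R(\mu_0)$ by $\frac34\int_{r_j/2}^\infty\phi'^2$, which stays away from zero. Extending by constants on the short edges changes mass and energy by $o(1)$.

\emph{Case 3: $r_j\to\infty$.} Let $a=\phi(r_j/2)\to0$. Define $\psi$ as $\phi|_{[-r_j/2,r_j/2]}$ on the loop, as $ae^{-x}$ on $P$, and by constants on the short edges. Each discarded tail of $\phi$ has $Q=a^2(1+o(1))$ and $V=o(a^2)$. Hence
\[
Q(\psi)=Q(\phi)-a^2(1+o(1)),\qquad V(\psi)\ge V(\phi)-o(a^2),
\]
and $\G_j$ has a ground state by \eqref{quot}.
\end{proof}

\section{Graphs with no ground state}

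In this section $p$ is fixed and arbitrary. We begin with small perturbations of the line.

\begin{proposition}\label{two}
For small $\eps>0$, the following graphs have no ground state.
\begin{itemize}
\item[(i)] The line with three pendants, or a pendant and a loop, or two loops, attached at one point. Pendants have length $\eps$ and loops have length $2\eps$.
\item[(ii)] The line with two edges of length $\eps^2$, each a pendant or a loop, attached at two points at distance $\eps$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $u$ is a ground state.

(i) Let $a$ be its value at the branching point. The restrictions of $u$ to the loops, and those to the pendants after reflection at the tip, solve \eqref{EL} on $[0,2\eps]$ with boundary values $a$. The difference $z$ of two of them satisfies $-z''=c(x)z$ with $c\le C$, so it vanishes for small $\eps$. Thus they all coincide. By Theorem~\ref{decr} and the Kirchhoff condition, they rise above $a$. Values in $(0,a)$ are then taken at least twice, and values in $(a,\max u)$ at least three times, against (D).

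(ii) Scale so that $\lambda=1$. By (C), lengths change by a factor $\asymp1$, where $\asymp$ denotes two-sided bounds with positive constants independent of $\eps$. Let $a_1,a_2$ be the values at the two branching points. By Theorem~\ref{decr}, the outgoing derivatives along the half-lines are $-\rho_i$, where $\rho_i=\rho(a_i)$. Integrating the equation over the compact core $\mathcal K$ gives
\[
\rho_1+\rho_2=-\int_{\mathcal K}h(u)=O(\eps).
\]
On $\mathcal K$, the function $u$ has oscillation $o(1)$ and maximum at least $C^{-1}$. So $u\to b$ there, $-h(u)\asymp1$, and $\rho_1+\rho_2\asymp\eps$.

Let $\eta_i\asymp\eps^2$ be the integral of $-h(u)$ over the $i$-th attached edge. The outgoing derivatives into the middle edge are $\sigma_i=\rho_i-\eta_i$. Conservation of $u'^2-g(u)$ along that edge yields
\[
\eta_1(2\rho_1-\eta_1)=\eta_2(2\rho_2-\eta_2).
\]
One of the $\rho_i$ is $\asymp\eps$, hence both are, and $\sigma_i\asymp\eps$. Since $u''$ is bounded, the maximum on the middle edge exceeds both $a_i$ by at least $c\eps^2$. On the attached edges, $u\le a_i+O(\eps^4)$. So the maximum of $u$ lies on the line, where every lower value is taken twice. The attached edges take an interval of values a third time, against (D).
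\end{proof}

With one half-line, the obstructions come from long cycles.

\begin{lemma}\label{long}
Let $\vv,\ww$ be two vertices, possibly equal, of a noncompact graph $\X$. Form $\X_R$ by joining them with a new edge of length $R$, and $\X_\infty$ by attaching two new half-lines, one at $\vv$ and one at $\ww$. Assume that $\X_\infty$ has no ground state and that, for some $\kappa>0$,
\begin{equation}\label{coerc}
\psi(\vv)^2+\psi(\ww)^2\le(1-\kappa)\,Q(\psi,\X)\qquad\forall\psi\in H^1(\X).
\end{equation}
Then $\X_R$ has no ground state for large $R$.
\end{lemma}

\begin{proof}
Let $u_R$ be ground states along a sequence $R\to\infty$. In the middle third of the new edge there is a point where $u_R^2\le3\mu_0/R$. Cut there, continue both ends by multiples of $e^{-x}$, and normalize the mass. By (A), this is a minimizing sequence on $\X_\infty$. By (B), $u_R\to0$ uniformly on the compact core of $\X$. On the half-lines of $\X$, $u_R$ is a \emph{decreasing} tail of a soliton with $\lambda\asymp1$. Hence $u_R\to0$ in $L^2(\X)\cap L^\infty(\X)$.

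Set $q=Q(u_R,\X)>0$. Let $f\in H^1(\R)$ be the restriction of $u_R$ to the new edge, continued by $u_R(\vv)e^{-x}$ and $u_R(\ww)e^{-x}$. By \eqref{coerc},
\[
S(u_R)-S(f)\ge\frac\kappa2q-\frac1pV(u_R,\X)=\Bigl(\frac\kappa2-o(1)\Bigr)q .
\]
The mass $m$ of $f$ satisfies $m-\mu_0=o(1)$ and $|m-\mu_0|\le q$. So, by \eqref{level},
\[
S(f)\ge\EE_\R(m)+\frac m2\ge S(\phi)-C(m-\mu_0)^2=S(\phi)-o(q).
\]
Thus $S(u_R)>S(\phi)$, that is $E(u_R)>\EE_\R(\mu_0)$, against (A).
\end{proof}

Let $\Ff_{n,k}$ denote the topology with one half-line, $n$ pendants and $k$ loops at a common vertex. Observe that $Q(\psi)\ge\psi(0)^2\tanh\ell$ on $[0,\ell]$, for $0<\ell\le\infty$.

\begin{proposition}\label{one}
The following topologies do not belong to $\A_p$:
\begin{itemize}
\item[(i)] $\Ff_{0,2}$;
\item[(ii)] a circle with a half-line and a pendant attached at two distinct points.
\end{itemize}
\end{proposition}

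\begin{proof}
(i) Let $\X$ be a half-line with a loop of length $2$ at its origin $\vv=\ww$. Then \eqref{coerc} holds because $1+2\tanh1>2$, and $\X_\infty$ has no ground state by (E). Lemma~\ref{long} applies.

(ii) We use Lemma~\ref{long} with $\X=[0,\infty)$, $\ww=\eps$ and $\vv=\eps+d$, where $e^{-2d}=\eps/4$ and $\eps$ is small. The Green function of $Q$ on $\X$ is $G(s,t)=e^{-t}\cosh s$ for $s\le t$. Condition \eqref{coerc} means that the $2\times2$ matrix of its values at $\vv,\ww$ is strictly smaller than the identity. This holds because, as $\eps\to0$,
\[
1-G(\ww,\ww)\sim\eps,\qquad 1-G(\vv,\vv)\to\tfrac12,\qquad G(\ww,\vv)^2\sim\tfrac\eps4 .
\]

The graph $\X_\infty$ consists of an edge $e$ of length $d$, with two half-lines at $\vv$, and with one half-line and a pendant of length $\eps$ at $\ww$. Suppose it has a ground state $u$ along a sequence $\eps\to0$. Put $g_\lambda(t)=\lambda t^2-\frac2pt^p$, $a=u(\ww)$, $\alpha=u(\vv)$, and let $\sigma$ be the outgoing derivative at $\ww$ along $e$.

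Small values are taken three times, and every point off the pendant lies on a path joining two different points at infinity. By (D), the maximum lies on the pendant, where $u'=O(\eps)$. Hence $u\le a+O(\eps^2)$ everywhere, and $a$ stays away from zero. Since $u''$ is bounded, this forces $\sigma\le C\eps$. The Kirchhoff condition and Theorem~\ref{decr} give $\sigma=\sqrt{g_\lambda(a)}+O(\eps)$. Therefore
\[
\sigma=O(\eps),\qquad g_\lambda(a)=O(\eps^2).
\]
Along a subsequence $\lambda\to\lambda_*>0$. On the union of $e$ and the half-line at $\ww$, the function $u$ then converges in $C^1_{\rm loc}$ to the soliton with multiplier $\lambda_*$ centered at $\ww$. Its mass is at most $\mu_0$, so $\lambda_*\le1$.

At $\vv$, the outgoing derivative along $e$ is $2\sqrt{g_\lambda(\alpha)}>0$. So on $e$
\[
u'^2-g_\lambda(u)=3g_\lambda(\alpha)=\sigma^2-g_\lambda(a)=O(\eps^2).
\]
This constant is positive, so every critical point in $e$ is a strict maximum. Thus, moving away from $\ww$, once $u$ decreases it keeps decreasing, and $\alpha\to0$. The last display now gives $\alpha=O(\eps)$. Finally, integrating $u''\le\lambda u$ from $\vv$, where the slope is at most $2\sqrt\lambda\,\alpha$, we find
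\[
a\le2\alpha e^{\sqrt\lambda\,d}=O\bigl(\eps^{1-\sqrt\lambda/2}\bigr)\to0,
\]
a contradiction.
\end{proof}

\section{Forks, and the role of the power}

The remaining obstructions depend on $p$. To study the limit $p\to2$, set $\delta=(p-2)/2$ and
\[
\Phi(x)=\phi(x/\sqrt\delta)=(1+\delta)^{1/(2\delta)}\sech^{1/\delta}(\sqrt\delta\,x).
\]
As $\delta\to0$ we have $\Phi\to e^{(1-x^2)/2}$, with $\Phi\le\sqrt e\,\sech x$. In particular $\mu_0=O(\delta^{-1/2})$. For a ground state with maximum $B$, \eqref{apriori} and $V\le B^{p-2}\mu_0$ give $B^{6-p}\le4\mu_0^2$. Together with the first part of \eqref{apriori}, this shows that
\begin{equation}\label{lim2}
\lambda\to1,\qquad B^{p-2}\to1\qquad\text{as }p\to2,\text{ uniformly in }\G.
\end{equation}

\begin{proposition}\label{looptwo}
For $p$ close to $2$, $\Ff_{2,1}\notin\A_p$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{long}, taking for $\X$ the $2$-fork with pendants of length $1$ and for $\vv=\ww$ its branching point. Again \eqref{coerc} holds. Let $u$ be a ground state on $\X_\infty$. The difference $z$ of its restrictions to the pendants satisfies $z(0)=z'(1)=0$ and $-z''=c(x)z$. By \eqref{lim2}, $c\le(p-1)B^{p-2}<\pi^2/4$, so $z=0$. Wherever the maximum lies, all lower values are then taken at least twice, and small ones three times, against (D).
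\end{proof}

By Theorem~\ref{contr}, the $n$-fork belongs to $\A_p$ exactly when $n<n_*(p)$. Moreover $4\le n_*(p)<\infty$, by Proposition~\ref{surgery} and \cite[Corollary~5.2]{ast2}.

\begin{theorem}\label{forks}
\begin{itemize}
\item[(i)] For $p$ close to $2$, $n_*(p)=4$. More precisely, the $4$-fork with pendants of length $\frac78\delta^{-1/2}$ has no ground state of mass $\mu_0$.
\item[(ii)] For $p=4$, every fork with at most five pendants has ground states of every mass.
\item[(iii)] As $p\to6$, $n_*(p)=2^{\beta(1+o(1))}$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{(i) Powers close to $2$.} Let $u$ be a ground state, and set $U(x)=\lambda^{-1/(p-2)}u(x/\sqrt{\lambda\delta})$. By \eqref{lim2}, $U$ is defined on a $4$-fork with pendants of length $\ell\to7/8$. It solves
\[
-U''=f(U),\qquad f(t)=\frac{t^{p-1}-t}\delta\to t\log t^2 .
\]
The quantity $U'^2-\gamma(U)$ is constant on each edge, where $\gamma=g/\delta\le1$ and $\gamma(t)\to t^2(1-\log t^2)$. Both limits are locally uniform on $[0,\infty)$. Moreover $\int f(U)=0$ and, by \eqref{action},
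\begin{equation}\label{upper}
V(U)\le V(\Phi)\to e\sqrt\pi<4.82 .
\end{equation}

The function $f$ is convex, with $f(1)=0$ and $f'(1)=2$. If $|f(t)|\le\omega^2|t-1|$ between $1$ and a critical value $m\ne1$, then $U'^2\le\omega^2((m-1)^2-(U-1)^2)$ in that range. So going along an edge from a critical point with value $m$ to the level $1$ takes a length of at least
\begin{equation}\label{quarter}
\frac\pi{2\sqrt2}>\ell\quad\text{if }m<1,\qquad\quad
\frac\pi2\sqrt{\frac{m-1}{f(m)}}\quad\text{if }m>1 .
\end{equation}
Let $a$ be the value of $U$ at the branching point.

Suppose first that $a\ge1$. By \eqref{quarter}, $U\ge1$ on the pendants. The function $K(t)=t^p-\frac p2f(t)$ has $K(0)=0$, $K(1)=1$ and
\[
K'(t)=\frac p{p-2}\bigl((p-2)t^{p-1}-(p-1)t^{p-2}+1\bigr)\ge0 .
\]
The half-line carries the whole tail $I=\{x>0:\Phi<1\}$ of $\Phi$. Hence
\[
V(U)=\int K(U)\ge4\ell+\int_I\Phi^p+\frac p2\sqrt{\gamma(1)}
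\;\to\;\frac72+\int_1^\infty e^{1-x^2}dx+1 .
\]
The last integral is $0.378\ldots$, so the limit exceeds $4.87$, against \eqref{upper}.

Suppose now that $a<1$. Since $\int f(U)=0$, the maximum $m$ of $U$ exceeds $1$. By Theorem~\ref{decr}, it is attained at a critical point of a pendant. Let $\sigma$ be the outgoing derivative at the branching point along this pendant. By \eqref{quarter}, $\sigma\ge0$. Along any other pendant, the outgoing derivative is the integral of $f(U)$ over it, which is at least $\ell\min f$. The Kirchhoff condition gives
\[
\sigma\le\sqrt{\gamma(a)}+D,\qquad D=-3\ell\min f\to\frac{21}{4e}.
\]
For $p$ close to $2$ we obtain
\[
-\gamma(m)=\sigma^2-\gamma(a)\le D^2+2D<7.6<7.7<-\gamma(11/4).
\]
Since $-\gamma$ increases on $[1,\infty)$, we have $m<11/4$. By convexity,
\[
\frac{f(m)}{m-1}\le\frac47f(11/4)\to\frac{22}7\log\frac{11}4<3.2 .
\]
Now \eqref{quarter} gives $\ell\ge\pi/(2\sqrt{3.2})>0.878$, whereas $\ell\to0.875$.

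\medskip

\emph{(ii) The cubic case.} We take $\mu=2$ and write $u=\sqrt2\,v$. By (A), it suffices to find $v$ with $\|v\|_2=1$ and $T(v)-V(v)\le\EE_\R(2)=-1/12$.

Suppose the pendants have total length at most $15/2$. Complete them with an initial piece of the half-line to a set of length exactly $15/2$. Put $v=\sqrt{0.112}$ on this set and $v=\sqrt{0.112}\,e^{-0.35x}$ on the rest. Then $\|v\|_2^2=0.84+0.16=1$ and
\[
T(v)-V(v)=0.0196-0.10304=-0.08344<-\tfrac1{12}.
\]

Otherwise some pendant is longer than $3/2$. Let $x$ be the distance from its tip, and define
\[
\psi=P(2x/3)\ \text{ for }x\le\tfrac32,\qquad \psi=e^{3/2-x}\ \text{ for }x\ge\tfrac32,\qquad P(s)=8-16s^2+9s^3 .
\]
We have $P(1)=1$ and
\[
\int_0^1P'^2=\frac{827}{15},\qquad\int_0^1P^2=\frac{3091}{105},\qquad\int_0^1P^4=1349.2\ldots
\]
At most five points lie at any given distance from the tip. Therefore
\[
Q(\psi)\le\frac23\cdot\frac{827}{15}+\frac32\cdot\frac{3091}{105}+5<86,\qquad V(\psi)>2023 .
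\]
If $v=\sqrt\tau\,\psi$ has mass $1$, then
\[
T(v)-V(v)+1=\tau Q(\psi)-\tau^2V(\psi)\le\frac{Q(\psi)^2}{4V(\psi)}<\frac{7396}{8092}<\frac{11}{12}.
\]

\emph{(iii) Powers close to $6$.} Here constants are independent of $p\in[5,6)$. For the lower bound, fix $1<A<A'<4$. When $p=6$, the function $\sqrt2\,\phi|_{\R^+}$ satisfies $V/6=4\cdot T/2$. Truncating, scaling and normalizing it we find, for $p$ close to $6$, a bounded family of functions $\psi\in H^1_{\mu_0}(\R^+)$ supported in $[0,1]$, with $V(\psi)/p\ge A'\,T(\psi)/2$. Set $s_p=A^{2/(6-p)}$. For $1\le s\le s_p$,
\[
E\bigl(\sqrt s\,\psi(s\,\cdot)\bigr)\le\tfrac12s^2T(\psi)\bigl(1-A's^{-(6-p)/2}\bigr)\le-c<0 .
\]
Since $\EE_\R(\mu_0)\to0$, a fork with a pendant of length at least $1/s_p$ has a ground state. If all pendants are shorter and $n\le(6-p)s_p$, their total length is at most $6-p$. Then (A) applies to $\psi$ placed on the half-line, extended by a constant and normalized. So $n_*(p)>(6-p)s_p$ for $p$ close to $6$. Letting $A\to4$ gives $\liminf\beta^{-1}\log n_*(p)\ge\log2$.

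For the upper bound, let $\chi$ be the half-soliton of mass $\mu_0$. It satisfies $T(\chi)=4^\beta T(\phi)=\frac{p-2}{2p}V(\chi)$, and it optimizes the Gagliardo--Nirenberg inequality on $\R^+$. By rearrangement, a ground state $u$ on any noncompact graph has $V(u)\le V(\chi)\,\xi^{(p-2)/4}$, where $\xi=T(u)/T(\chi)$. Then \eqref{apriori} gives
\[
\xi\le\Bigl(\frac4{p-2}\Bigr)^{4/(6-p)}\le C,\qquad B^{p-2}\le C4^\beta .
\]
Take an $n$-fork with pendants of length $\ell=c\,2^{-\beta}$, with $c$ so small that $(p-1)C4^\beta<(\pi/2\ell)^2$, and suppose it has a ground state $u$. On each pendant, $z=u-\lambda^{1/(p-2)}$ solves $-z''=q(x)z$ with $q<(\pi/2\ell)^2$ and with $z'=0$ at the tip. So on a closed pendant $z$ vanishes either identically or nowhere. By \eqref{apriori} and Theorem~\ref{decr}, $z$ is positive somewhere on the core, hence on all of it. Now \eqref{action} and \eqref{apriori} give
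\[
n\ell\le\lambda^{-1/2}V(\phi)\le C(6-p)^{-1/2}.
\]
Therefore $n_*(p)\le C\,2^\beta(6-p)^{-1/2}$.
\end{proof}

\section{The classification}

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] For every $p\in(2,6)$, the set $\A_p$ is finite and $\Ss\subset\A_p\subset\Ss\cup\Tt$.
\item[(ii)] There is $p_0>2$ such that $\A_p=\Ss$ for $2<p<p_0$.
\item[(iii)] Every topology in $\Tt$ belongs to $\A_p$ for $p$ sufficiently close to $6$.
\end{itemize}
\end{theorem}

\begin{proof}
The inclusion $\Ss\subset\A_p$ is Proposition~\ref{surgery}, and (iii) is Theorem~\ref{near6}. Let $\Gamma\in\A_p$ be different from $\R$ and $\R^+$, with $n$ tips and $k$ independent cycles. By Theorem~\ref{contr}, every contraction of $\Gamma$ lies in $\A_p$. Contracting all bounded edges and using (E), we see that $\Gamma$ has at most two half-lines.

\emph{Two half-lines.} Let $P$ be a simple path joining the two points at infinity. Suppose an edge $e$ of $P$ lies on a cycle of $\Gamma$. Take a spanning tree of the core that contains the bounded edges of $P$. Contract all its edges except $e$, and then all the resulting loops. We get two vertices, each with a half-line, joined by at least two edges. This is excluded by (E). Hence each component of $\Gamma\setminus P$ is attached at a single vertex of $P$.

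If $P$ had a bounded edge, something would be attached at both its ends, and $\Gamma$ would contract to a topology of Proposition~\ref{two}(ii). So $P$ has a single vertex. Contracting the edges of a spanning tree that are not pendants leaves $n$ pendants and $k$ loops at this vertex. If $n+2k\ge3$, a further contraction gives a topology of Proposition~\ref{two}(i). Thus either $k=0$ and $n\le2$, or $k=1$ and $n=0$. In both cases $\Gamma\in\Ss$.

\emph{One half-line.} The last contraction now leads to $\Ff_{n,k}$, so $k\le1$ by Proposition~\ref{one}(i). Suppose $k=1$ and the cycle is not a loop. Let $\vv$ be its vertex nearest to the half-line, and $\ww$ another of its vertices. A compact tree hangs from $\ww$. Contract all bounded edges except a pendant of this tree and one edge in each of the two arcs from $\vv$ to $\ww$. The result is excluded by Proposition~\ref{one}(ii). Hence $\Gamma\in\Tt$.

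Moreover $\Gamma$ contracts to the $n$-fork, so $n<n_*(p)$. A topology in $\Tt$ with $n$ tips has at most $2n+2$ edges, so $\A_p$ is finite. This proves (i).

Finally, every topology in $\Tt\setminus\Ss$ contracts to $\Ff_{4,0}$ or to $\Ff_{2,1}$. For $p$ close to $2$ these are excluded by Theorem~\ref{forks}(i) and Proposition~\ref{looptwo}. This proves (ii).
\end{proof}

\begin{corollary}
For a topology $\Gamma$, the following are equivalent.
\begin{itemize}
\item[(a)] Ground states exist for all lengths, all masses and all $p\in(2,6)$.
\item[(b)] For all lengths, every even $f\in H^1(\R)$ that is nonincreasing on $\R^+$ is equimeasurable with some $H^1$ function $u$ on the graph with $T(u)\le T(f)$.
\item[(c)] $\Gamma$ is one of the thirteen topologies in $\Ss$.
\end{itemize}
\end{corollary}

\begin{proof}
Proposition~\ref{surgery} gives (c)$\Rightarrow$(b), property (A) gives (b)$\Rightarrow$(a), and Theorem~\ref{main}(ii) gives (a)$\Rightarrow$(c).
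\end{proof}

\begin{remark}
At the opposite extreme, (E) cannot be improved. If (H) fails, some edge separates a compact subgraph from infinity. Make that edge long and the subgraph small, and place there a truncated half-soliton extended by a constant, as in \cite[Proposition~4.1]{ast2}. A ground state then exists by (A). So the topologies that never have ground states are exactly those satisfying (H), other than the line and the towers of bubbles. For a given $p$, every other topology, apart from the finitely many in $\A_p$, has ground states for some choices of the lengths and none for others.
\end{remark}

\end{document}
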